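\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,times}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{Threshold Deletion and a Short Proof of the\\ Approximation Guarantees for $A$-Optimal Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $A$-optimal design one must choose $k\ge d$ of the vectors $v_1,\ldots,v_n\in\R^d$ so that the inverse of their information matrix has small trace. Nikolov, Singh and Tantipongpipat reduced this problem to the construction of approximately independent measures. With three different measures they obtained ratio $d$ for $k=d$, ratio $1+\epsilon$ for $k=\Omega(\frac d\epsilon+\frac1{\epsilon^2}\log\frac1\epsilon)$, and ratio $\frac{k}{k-d+1}+\epsilon$ when vectors may be repeated.

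We derive all of these guarantees from one deterministic rounding rule: raise the small fractional weights to a common threshold, delete the cheapest vector at that threshold, and repeat. The analysis takes about a page and uses only the Sherman--Morrison formula and averaging. It gives ratio $\frac{k}{k-d+1}$ for every $k\ge d$, with or without repetitions, which matches the integrality gap. It also gives ratio $\alpha$ whenever an $\alpha$-approximately independent measure exists.
\end{abstract}

\section{Introduction}

An experimenter who can afford only $k$ out of $n$ possible measurements has to decide which ones to make. In the linear model, measurement $i$ returns $v_i^\top\theta$ plus independent noise of unit variance, where $v_i\in\R^d$ is known and $\theta\in\R^d$ is not. The least squares estimate of $\theta$ from a set $S$ of measurements has covariance $(V_SV_S^\top)^{-1}$, where $V_S$ is the matrix with columns $v_i$, $i\in S$. The \emph{$A$-optimal design problem} is to minimize the mean squared error $\tr(V_SV_S^\top)^{-1}$ subject to $|S|=k$ \citep{Puk}. In the version \emph{with repetitions}, $S$ may be a multiset.

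We assume that the $v_i$ span $\R^d$. For weights $y\in\R^n_+$, write
\[
M(y)=\sum_{i=1}^n y_iv_iv_i^\top,\qquad f(y)=\tr M(y)^{-1},
\]
with $f(y)=\infty$ if $M(y)$ is singular. The standard approach minimizes the convex function $f$ over fractional weights of total $k$, and then rounds the minimizer. \citet{NST} rounded by proportional volume sampling. This paper proves their approximation guarantees by a shorter and more elementary argument.

\subsection{Contributions and Results}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Setting & This paper & \citet{NST}\\\hline
$k=d$ & $d$ & $d$\\\hline
Large $k$, no repetitions & $1+\epsilon$ for $k\ge(d-1)(1+\frac1\epsilon)$ & $1+\epsilon$ for $k=\Omega(\frac d\epsilon+\frac{\log(1/\epsilon)}{\epsilon^2})$\\\hline
Any $k\ge d$, no repetitions & $\frac{k}{k-d+1}$ & not stated\\\hline
Any $k\ge d$, repetitions & $\frac{k}{k-d+1}$ & $\frac{k}{k-d+1}+\epsilon$\\\hline
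\end{tabular}
\caption{Approximation ratios. The middle column comes from a single algorithm.}
\label{tab}
\end{table}

The results in Table~\ref{tab} all follow from one rounding theorem. Let $\sigma(y)$ be the sum of the positive coordinates of $y$ with the $d-1$ smallest of them left out.

\begin{theorem}\label{thm:round}
Let $d\le k\le n$, and let $x\in[0,1]^n$ satisfy $\sum_ix_i=k$ and $f(x)<\infty$. A deterministic polynomial-time algorithm, using $O(n^2d^2)$ arithmetic operations, finds a set $S$ of size $k$ with
\[
\tr(V_SV_S^\top)^{-1}\ \le\ \frac{\sigma(x)}{k-d+1}\,f(x)\ \le\ \frac{k}{k-d+1}\,f(x).
\]
\end{theorem}

The general guarantee of \citet{NST} is phrased in terms of the following notion. We write $x^L=\prod_{i\in L}x_i$, and discard indices with $x_i=0$ so that the ratios are defined.

\begin{definition}\label{def}
A random set $\cS$ of size at most $k$ is \emph{$\alpha$-approximate $(d-1,d)$-wise independent} with respect to $x$ if, whenever $|T|=d-1$ and $|R|=d$, we have $\Pr[R\subseteq\cS]>0$ and
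\[
\frac{\Pr[T\subseteq\cS]}{\Pr[R\subseteq\cS]}\le\alpha\,\frac{x^T}{x^R}.
\]
\end{definition}

The three parts of the next theorem contain the approximation guarantees of their Theorems 1.3, 1.4 and 1.5, in that order.

\begin{theorem}\label{thm:main}
For $k\ge d$, the $A$-optimal design problem has a deterministic approximation algorithm with the following ratios.
\begin{enumerate}
\item[(a)] Without repetitions, the ratio is at most $\alpha$ if some random set is $\alpha$-approximate $(d-1,d)$-wise independent with respect to the optimal fractional solution.
\item[(b)] Without repetitions, the ratio is always at most $\frac{k}{k-d+1}$. This equals $d$ when $k=d$, and is at most $1+\epsilon$ when $k\ge(d-1)(1+\frac1\epsilon)$.
\item[(c)] With repetitions, the bounds in (b) hold as well.
\end{enumerate}
\end{theorem}

In (a) the algorithm does not need to know the random set. \citet{NST} showed that the integrality gap is at least $\frac{k}{k-d+1}$ in both settings, so (b) determines the gap without repetitions. To our knowledge, this upper bound was previously known for all $k\ge d$ only with repetitions.

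\paragraph{The Proof.} The algorithm removes one vector at a time, and two facts hold at each step: $\sigma$ stays constant, and $f$ does not increase. When $k$ vectors remain, the first fact bounds every weight by $\sigma(x)/(k-d+1)$, and the second then gives the theorem. There are no determinant expansions, no tail bounds, and no cases according to the size of $k$. The proof is itself the algorithm, so no sampler has to be implemented or derandomized.

\paragraph{Scope.} Besides the approximation guarantees, Theorems 1.3 and 1.4 of \citet{NST} record two properties of the tools used there: proportional volume sampling attains the ratio $\alpha$, and certain hard-core measures satisfy Definition~\ref{def}. Our proof needs neither. For completeness, Appendix~\ref{app} gives their proofs in condensed form. Their hardness result and their extensions to $k<d$ and to other objectives are separate results, which we do not treat.

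\subsection{Related Work}

The proof of \citet{NST} expands the objective by the Cauchy--Binet formula and constructs one measure for each regime, using a Chernoff bound for large $k$. Polynomial running time takes a further argument, which extracts coefficients from determinants in three variables. Without repetitions, the resulting rounding costs $O(n^4dk^2\log(dk))$ operations.

Three later proofs cover parts of the result. \citet{DLM} treat large $k$, under the same condition on $k$, with a much faster sampler. They use determinantal expectation identities, a decomposition of determinantal point processes, and a tail bound. \citet{LZ} remove the term $\frac1{\epsilon^2}\log\frac1\epsilon$ by a randomized exchange algorithm. Its analysis combines the regret minimization framework of \citet{ALSW} with martingale concentration, and does not reach $k$ close to $d$. The simplest proof we know of the ratio $\frac{k}{k-d+1}$ is that of \citet{LWZ}. It relies on known results for evaluating expected characteristic polynomials and applies only with repetitions; extending that method to the setting without repetitions is left open there.

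Our algorithm combines two older ideas. The first is greedy deletion analyzed by the Sherman--Morrison formula, due to \citet{dHM} and \citet{AB}, which gives ratio $\frac{n-d+1}{k-d+1}$. That analysis averages over deletions in proportion to one minus the leverage score. The same distribution drives reverse iterative volume sampling \citep{DW,KO}, and a weighted relative of it appears in \citet{LZ}. \citet{WYS} run unweighted greedy deletion on the support of the fractional optimum, and obtain ratio $1+\epsilon$ for $k=\Omega(d^2/\epsilon)$.

The second idea is to raise small weights to a threshold when an item is dropped. It comes from unequal probability sampling \citep{Chao,Til}, and for $d=1$ our threshold is exactly that of the VarOpt step of \citet{CDKLT}. The pattern of balancing a shift against a rank-one update is also familiar from \citet{BSS}. What we add is the rule that the threshold should ignore the $d-1$ lightest vectors, and the proof that raising to this threshold pays for one deletion.

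\section{Approximation via Threshold Deletion}

This section proves Theorem~\ref{thm:round} by analyzing Algorithm~\ref{alg}. We write $a_+=\max(a,0)$, let $e_j$ be the $j$th standard basis vector of $\R^n$, and use $\preceq$ for the positive semidefinite order. Ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{Threshold deletion}\label{alg}
\begin{algorithmic}[1]
\State Set $y\gets x$ and $S\gets\{i:x_i>0\}$.
\While{$|S|>k$}
\State Let $T$ consist of the $d-1$ indices in $S$ of smallest weight $y_i$.
\State Find $t>0$ with $\sum_{i\in S\setminus T}(1-y_i/t)_+=1$.\label{step:t}
\State \emph{Raise:} set $y_i\gets\max(y_i,t)$ for all $i\in S$.
\State \emph{Delete:} choose $j\in S$ with $y_j=t$ minimizing $f(y-te_j)$. Set $y_j\gets0$ and $S\gets S\setminus\{j\}$.
\EndWhile
\State Output $S$.
\end{algorithmic}
\end{algorithm}

The threshold in Step~\ref{step:t} exists: the sum is continuous in $t$, vanishes for small $t$, and tends to $|S|-d+1\ge2$ as $t\to\infty$.

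\begin{lemma}\label{lem:sigma}
An iteration does not change $\sigma(y)$.
\end{lemma}

\begin{proof}
Raising preserves the order of the weights, so it increases $\sigma$ by $\sum_{i\in S\setminus T}(t-y_i)_+=t$. Some index of $S\setminus T$ is raised, and hence so is every index of $T$. After raising, therefore, at least $d$ of the weights on $S$ equal their minimum $t$. Deleting one of them decreases $\sigma$ by $t$.
\end{proof}

\begin{lemma}\label{lem:f}
If $f(y)<\infty$, an iteration does not increase $f(y)$.
\end{lemma}

\begin{proof}
Let $y$ and $S$ be as at the start of the iteration, and let $B\succeq M(y)\succ0$ be the matrix $M$ of the raised weights. For $i\in S$ put $q_i=(1-y_i/t)_+$ and $u_i=\sqrt t\,B^{-1/2}v_i$, and define
\[
D=\sum_{i\in S}q_iu_iu_i^\top,\qquad Z=\sum_{i\in S}q_i\bigl(1-\|u_i\|^2\bigr).
\]
Raising adds $tq_i$ to weight $i$ and leaves every weight on $S$ at least $t$. Hence
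\begin{equation}\label{eq:basic}
I-D=B^{-1/2}M(y)B^{-1/2}\succ0,\qquad \sum_{i\in S}u_iu_i^\top\preceq I.
\end{equation}

We first show that
\begin{equation}\label{eq:key}
I-D\preceq Z\,I.
\end{equation}
Fix a unit vector $w$ and let $c_i=\|u_i\|^2-(w^\top u_i)^2$. By \eqref{eq:basic}, the $c_i$ lie in $[0,1]$ and their sum is at most $\tr(I-ww^\top)=d-1$. So $\sum_iq_ic_i$ is at most the sum of the $d-1$ largest $q_i$, which is $\sum_{i\in T}q_i$. The choice of $t$ now gives \eqref{eq:key}:
\[
Z+w^\top Dw=\sum_{i\in S}q_i(1-c_i)\ \ge\sum_{i\in S\setminus T}q_i=1.
\]

In particular $Z>0$, so $p_i=q_i(1-\|u_i\|^2)/Z$ is a probability distribution on $S$. Let $J$ be its support. Each $j\in J$ has $\|u_j\|<1$, and was raised to $t$, so it is a candidate for deletion. The Sherman--Morrison formula $(I-uu^\top)^{-1}=I+uu^\top/(1-\|u\|^2)$ gives
\[
\sum_{j\in J}p_j(I-u_ju_j^\top)^{-1}
= I+\frac1Z\sum_{j\in J}q_ju_ju_j^\top
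\ \preceq\ I+\frac DZ\ \preceq\ (I-D)^{-1}.
\]
For the last step, each eigenvalue $\lambda\ge0$ of $D$ satisfies $0<1-\lambda\le Z$ by \eqref{eq:basic} and \eqref{eq:key}, and so $1+\lambda/Z\le1/(1-\lambda)$. Multiplying by $B^{-1/2}$ on the left and right and taking traces, we obtain
\[
\sum_{j\in J}p_j\tr\bigl(B-tv_jv_j^\top\bigr)^{-1}\le\tr M(y)^{-1}.
\]
The deletion chosen by the algorithm is at least as good as this average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $\rho=\sigma(x)/(k-d+1)$. The $x_i$ lie in $[0,1]$ and sum to $k$, so at least $k$ of them are positive and $1\le\rho\le\frac{k}{k-d+1}$.

After an iteration with threshold $t$, at least $k$ weights remain and each is at least $t$. By Lemma~\ref{lem:sigma}, $(k-d+1)t\le\sigma(y)=\sigma(x)$, that is, $t\le\rho$. Thus no weight ever exceeds $\rho$. At termination $|S|=k$ and $M(y)\preceq\rho\,V_SV_S^\top$, so Lemma~\ref{lem:f} gives
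\[
\tr(V_SV_S^\top)^{-1}\le\rho f(y)\le\rho f(x).
\]

For the running time, sort the weights once; their order never changes. In each of the at most $n$ iterations, one scan solves the piecewise linear equation $\sum_{i\in S\setminus T}(t-y_i)_+=t$. Then $O(nd^2)$ operations give $B^{-1}$ and, by Sherman--Morrison, the cost of every deletion. The thresholds increase, so each surviving weight is either its original $x_i$ or the latest $t$. The equation $\sigma(y)=\sigma(x)$ is then linear in $t$ with an integer coefficient between $1$ and $n$. Hence all numbers have polynomial bit length on rational input.
\end{proof}

\section{Optimal Design without Repetitions}

Let $x$ be an optimal solution of the convex relaxation
\begin{equation}\label{eq:cp}
\min\Bigl\{f(x)\ :\ \sum_{i=1}^nx_i=k,\quad 0\le x_i\le1\ \text{ for all }i\Bigr\}.
\end{equation}
Indicator vectors of $k$-element sets are feasible, so $f(x)$ is at most the integral optimum $\OPT$. Like \citet{NST}, we state ratios for an exact minimizer. Rounding a $(1+\eta)$-approximate minimizer instead costs a factor $1+\eta$.

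\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Apply Theorem~\ref{thm:round} to $x$. Part (b) is immediate, since $\frac{k}{k-d+1}=1+\frac{d-1}{k-d+1}$.

For (a), let $\cS$ be the given random set, and let $T$ index the $d-1$ smallest positive coordinates of $x$. Take any $j\notin T$ with $x_j>0$. Definition~\ref{def} with $R=T\cup\{j\}$ shows that $\Pr[T\subseteq\cS]>0$ and $x_j\le\alpha\Pr[j\in\cS\mid T\subseteq\cS]$. Summing over these $j$,
\[
\sigma(x)\le\alpha\,\E\bigl[\,|\cS\setminus T|\ \big|\ T\subseteq\cS\,\bigr]\le\alpha(k-d+1).
\]
So the first bound in Theorem~\ref{thm:round} is at most $\alpha f(x)\le\alpha\,\OPT$.
\end{proof}

\section{Optimal Design with Repetitions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $x$ solve \eqref{eq:cp} without the constraints $x_i\le1$. Then $f(x)$ is at most the value of the best multiset. Replace each $v_i$ with $x_i>0$ by $\lceil x_i\rceil$ copies, each of weight $x_i/\lceil x_i\rceil\le1$. This changes neither $M(x)$ nor the total weight, and creates at most $n+k$ vectors. Theorem~\ref{thm:round} selects $k$ of them, and these form a multiset of value at most $\frac{k}{k-d+1}f(x)$.
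\end{proof}

\appendix
\section{The Statements about Proportional Volume Sampling}\label{app}

Nothing above depends on this appendix. It covers the two remaining assertions in Theorems 1.3 and 1.4 of \citet{NST}. The arguments are theirs, condensed.

\paragraph{The Sampler.} Let $\cS\sim\mu$ satisfy Definition~\ref{def}. Proportional volume sampling draws $S$ with probability proportional to $\mu(S)\det(V_SV_S^\top)$. We check that its expected cost is at most $\alpha f(x)$.

Put $P(y)=\tr\adj M(y)$ and $Q(y)=\det M(y)$, so that $f=P/Q$ wherever $Q>0$. By Cauchy--Binet, $P$ and $Q$ are homogeneous multilinear polynomials with nonnegative coefficients, of degrees $d-1$ and $d$. Let $c=\min_{|R|=d}\Pr[R\subseteq\cS]/x^R>0$. Comparing monomials gives $\E\,Q(\mathbf 1_\cS)\ge c\,Q(x)$ and $\E\,P(\mathbf 1_\cS)\le\alpha c\,P(x)$. The expected cost is therefore at most $\E\,P(\mathbf 1_\cS)/\E\,Q(\mathbf 1_\cS)\le\alpha f(x)$. Padding the sample to size $k$ cannot increase its cost.

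\paragraph{Hard-Core Measures.} These are measures $\mu(S)\propto\lambda^S$, with $\lambda\in\R_+^n$, on the sets of size exactly $k$ or at most $k$. For $k=d$, take $\mu(S)=x^S/N$ on sets of size $d$, where $N$ normalizes. Then $\Pr[R\subseteq\cS]=x^R/N$ and $\Pr[T\subseteq\cS]\le d\,x^T/N$, so Definition~\ref{def} holds with $\alpha=d$.

For large $k$, let $0<\epsilon\le2$ and $\beta=1+\epsilon/4$. Let $\cB$ contain each $i$ independently with probability $x_i/\beta$. The law $\mu$ of $\cB$ conditioned on $|\cB|\le k$ is hard-core, and
\[
\frac{\Pr[T\subseteq\cS]}{\Pr[R\subseteq\cS]}
\le\frac{\Pr[T\subseteq\cB]}{\Pr[R\subseteq\cB]\,\Pr[|\cB\setminus R|\le k-d]}
\le\frac{\beta}{\Pr[|\cB|\le k-d]}\cdot\frac{x^T}{x^R}.
\]
If $k\ge12d/\epsilon$, then $k-d\ge\E|\cB|+\epsilon k/12$. Chernoff's bound $\Pr[|\cB|\ge\E|\cB|+a]\le e^{-a^2/(3k)}$, valid for $0\le a\le k$, gives $\Pr[|\cB|>k-d]\le e^{-\epsilon^2k/432}$. This is at most $\epsilon/4$ once $k\ge432\,\epsilon^{-2}\ln(4/\epsilon)$. Definition~\ref{def} then holds with $\alpha=\frac{1+\epsilon/4}{1-\epsilon/4}\le1+\epsilon$.

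\end{document}
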